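\documentclass[runningheads]{llncs}
\usepackage{amsfonts, amsmath, amssymb}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\sm}{\setminus}
\newcommand{\cmp}[2]{\langle #1\rangle_{#2}}

\begin{document}
\title{Treewidth computation and a subquadratic bound on potential maximal cliques}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{A subquadratic bound on potential maximal cliques}
\institute{}
\maketitle

\begin{abstract}
Let $L$ be a lattice with $\ell$ elements and let $s\geq 1$. We prove that some $s$ elements of $L$ meet all but $\ell^{5/2}/s$ of its intervals, and that such elements can be found by sampling. Applied to the minimal separators of a graph, this breaks the quadratic bound of Bouchitt\'e and Todinca (2002) on potential maximal cliques. For an $n$-vertex graph $G$ with $d\geq 1$ minimal separators we show that
\begin{itemize}
\item $G$ has $\cO(n^6d^{7/4})$ potential maximal cliques;
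\item they can all be listed, without error, in expected time $n^{\cO(1)}d^{7/4}$;
\item the treewidth and the minimum fill-in of $G$ can be computed within the same expected time.
\end{itemize}
The exponent in the first two statements cannot be less than $\log_2 3>1.584$. We also prove that some graphs have $\Omega(1.526^n)$ potential maximal cliques, improving the lower bound $\omega(1.4457^n)$.
\end{abstract}

\section{Introduction}
Potential maximal cliques are the vertex sets that occur as maximal cliques in minimal triangulations of a graph. Bouchitt\'e and Todinca \cite{BT01} showed that treewidth and minimum fill-in can be computed by dynamic programming over these sets. Their method is behind exact exponential algorithms \cite{FKTV08,FV10,FV12}, a meta-theorem on large induced subgraphs \cite{FTV15}, and practical treewidth solvers \cite{Tamaki19}. Its cost is the cost of listing the potential maximal cliques.

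Minimal separators are simpler objects. They can be listed in polynomial time per separator \cite{BBC00}, and they are usually much easier to count. A basic question about the method is therefore how much is lost in passing from the set $\Delta_G$ of minimal separators to the set $\Pi_G$ of potential maximal cliques. In 2002, Bouchitt\'e and Todinca \cite{BT02} proved that
\begin{equation}\label{eq:BT}
|\Pi_G|\leq n|\Delta_G|^2+n|\Delta_G|+1
\end{equation}
for every graph with $n$ vertices and $m$ edges, and they listed $\Pi_G$ in time $\cO(n^2m|\Delta_G|^2)$. To our knowledge, the exponent $2$ in (\ref{eq:BT}) has not been improved since, nor has the exponent $2$ in the resulting algorithms for treewidth and fill-in.

Later work went in other directions. Fomin and Villanger \cite{FV12} counted connected sets with a given number of neighbors and obtained $|\Delta_G|=\cO(1.6181^n)$ and $|\Pi_G|=\cO(1.7549^n)$. In \cite{FV10} they reduced the second bound to $\cO(1.7347^n)$. The lower bound $\omega(1.4457^n)$ on both maxima is due to Gaspers and Mackenzie \cite{GM18}. Korhonen \cite{Korhonen22} gave tight bounds in terms of edge clique covers, and his examples show that the exponent in (\ref{eq:BT}) must be at least $\log_2 3$. Potential maximal cliques have been listed in polynomial space \cite{BCLPR24}, with polynomial delay in triconnected planar graphs \cite{GKTZ25}, and with fixed-parameter delay when their size is bounded \cite{Kenig26}.

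We improve (\ref{eq:BT}) by means of a combinatorial lemma on lattices. It states that $s$ elements, sampled from a simple distribution on a lattice with $\ell$ elements, miss at most $\ell^{5/2}/s$ intervals on average. The minimal separators between two fixed vertices form a lattice, and we give the relevant potential maximal cliques two descriptions. The first is an interval of this lattice. The second is an \emph{arbitrary} element of that interval together with one more separator. Few potential maximal cliques have an interval missed by the sample, and all the others are described by a sampled element and a separator.

The proof of the lemma is a double count of the kind used in dependent random choice \cite{FS11} and in the projection bounds of Katz and Tao \cite{KT99}. A related subquadratic bound, for disjoint unions in a set family, is due to Kane and Tao \cite{KT17}.

\medskip\noindent\textbf{Our results.}
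We prove that $|\Pi_G|=\cO(n^6|\Delta_G|^{7/4})$ for every graph that is not complete, and we list $\Pi_G$ in expected time $n^{\cO(1)}|\Delta_G|^{7/4}$. The same running time follows for treewidth, minimum fill-in, and the problems of \cite{FTV15}, among them maximum independent set and feedback vertex set. We also raise the lower bound on the maximum of $|\Pi_G|$ to $\Omega(1.526^n)$.

We do not determine the optimal exponent, which lies between $\log_2 3$ and $7/4$. Our algorithms always return the correct answer, but their running time is bounded in expectation only. The upper bound is relative to $|\Delta_G|$, and it does not improve the bound of \cite{FV10} in terms of $n$ alone.

Section~\ref{sec:prelim} collects definitions and known results. The lemma on lattices is proved in Section~\ref{sec:lemma}, and the upper and lower bounds on potential maximal cliques in Section~\ref{sec:bounds}. Sections~\ref{sec:list} and~\ref{sec:tw} contain the algorithms.

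\section{Preliminaries}\label{sec:prelim}
Unless stated otherwise, $G=(V,E)$ is a simple undirected graph with $n$ vertices and $m$ edges. For $X\subseteq V$, the set $N(X)$ consists of the vertices outside $X$ that have a neighbor in $X$, and $N[X]=X\cup N(X)$. We write $G-X$ for $G[V\sm X]$ and identify components with their vertex sets. Two vertex sets are \emph{anticomplete} if they are disjoint and no edge joins them. For $X\subseteq V$ and $v\in V$, we denote by
\[
\cmp{X}{v}
\]
the component of $G[X\cup\{v\}]$ that contains $v$. The vertex $v$ need not belong to $X$.

\medskip\noindent\textbf{Minimal separators.}
Let $x$ and $y$ be distinct nonadjacent vertices. A \emph{minimal $x,y$-separator} is an inclusion-minimal set $S\subseteq V\sm\{x,y\}$ such that $x$ and $y$ lie in different components of $G-S$. The set of all these separators, over all $x$ and $y$, is $\Delta_G$. It is nonempty unless $G$ is complete. A component $C$ of $G-S$ is \emph{full} if $N(C)=S$. We call a full component of a minimal separator a \emph{block}. There are at most $n|\Delta_G|$ blocks.

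\begin{proposition}[Folklore, see \cite{Golumbic80}]\label{pr:full}
A set $S$ is a minimal $x,y$-separator exactly when $x$ and $y$ belong to two distinct full components of $G-S$.
\end{proposition}

\begin{proposition}[\cite{BBC00}]\label{pr:listsep}
The set $\Delta_G$ can be computed in time $\cO(n^3(|\Delta_G|+1))$.
\end{proposition}

\noindent\textbf{Potential maximal cliques.}
A graph is \emph{chordal} if it has no induced cycle of length four or more. A \emph{triangulation} of $G$ is a chordal supergraph on the same vertices. It is \emph{minimal} if its edge set is inclusion-minimal. A \emph{potential maximal clique} of $G$ is a maximal clique of some minimal triangulation, and $\Pi_G$ is the set of all of them.

\begin{proposition}[\cite{BT01}]\label{pr:pmc}
A set $\Omega\subseteq V$ belongs to $\Pi_G$ if and only if
\begin{enumerate}
\item no component of $G-\Omega$ is full, and
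\item every two nonadjacent vertices of $\Omega$ lie in $N(C)$ for some component $C$ of $G-\Omega$.
\end{enumerate}
These conditions can be tested in time $\cO(nm)$.
\end{proposition}

Both parts of the next statement follow directly from Proposition~\ref{pr:pmc}. The first is the vertex representation used by Fomin and Villanger.

\begin{proposition}[\cite{BT01,FV12}]\label{pr:rep}
Let $\Omega\in\Pi_G$.
\begin{itemize}
\item[$(i)$] For every $z\in\Omega$, we have $\Omega=\{z\}\cup N(\cmp{V\sm\Omega}{z})$.
\item[$(ii)$] Let $A$ be a component of $G-\Omega$, let $S=N(A)$, and let $T=\Omega\sm S$. Then $T\neq\emptyset$. The union of $T$ and the components of $G-\Omega$ that have a neighbor in $T$ is a full component of $G-S$ different from $A$. In particular, $S\in\Delta_G$.
\end{itemize}
\end{proposition}

\noindent\textbf{Treewidth.}
The \emph{treewidth} of $G$ is the least $k$ such that $G$ has a triangulation with no clique on $k+2$ vertices. The \emph{minimum fill-in} is the least number of edges that a triangulation adds to $G$.

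\begin{proposition}[\cite{BT01,FKTV08}]\label{pr:dp}
From $G$, $\Delta_G$ and $\Pi_G$ one can compute the treewidth, the minimum fill-in, and an optimal triangulation for each of them in time $\cO(n^3(|\Pi_G|+|\Delta_G|))$.
\end{proposition}

\begin{proposition}[\cite{FTV15}]\label{pr:cmso}
Fix an integer $t\geq 0$ and a sentence $\varphi$ of counting monadic second-order logic. From $G$ and $\Pi_G$ one can find a largest induced subgraph of treewidth at most $t$ that satisfies $\varphi$, if there is one, in time $\cO(n^{t+4}|\Pi_G|)$.
\end{proposition}

\noindent\textbf{Semilattices.}
A \emph{semilattice} is a finite partially ordered set in which every two elements $P,Q$ have a greatest common lower bound $P\wedge Q$. If $P<Q$ and no element lies strictly between them, then $P$ is a \emph{lower cover} of $Q$, and $Q$ is an \emph{upper cover} of $P$.

\section{Combinatorial Lemma}\label{sec:lemma}
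Let $L$ be a semilattice with $\ell$ elements, and let $Q_1,\dots,Q_r$ be elements of $L$, with repetitions allowed. An \emph{interval} is a pair $(P,i)$ with $P\in L$ and $P\leq Q_i$. An element $M$ \emph{hits} this interval if $P\leq M\leq Q_i$. A \emph{sample} is a random element of $L$ chosen as follows.
\begin{itemize}
\item With probability $1/2$, take a uniformly random element of $L$.
\item Otherwise take $Q_i\wedge Q_j$, where $i$ and $j$ are independent and uniform in $\{1,\dots,r\}$.
\end{itemize}

\begin{lemma}[Main Lemma]\label{le:main}
For every integer $s\geq 1$, the expected number of intervals hit by none of $s$ independent samples is at most $r\ell^{3/2}/s$.
\end{lemma}
\begin{proof}
For $M\in L$, let $n_M$ be the number of ordered pairs $(i,j)$ with $Q_i\wedge Q_j=M$. A sample equals $M$ with probability
\begin{equation}\label{eq:prob}
p_M=\frac12\Big(\frac1\ell+\frac{n_M}{r^2}\Big)\geq\frac{\sqrt{n_M}}{r\sqrt{\ell}}.
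\end{equation}

Let $\mathcal{E}$ be any set of intervals. Put $\mathcal{E}_P=\{i:(P,i)\in\mathcal{E}\}$, and let $h(P,M)$ be the number of $i\in\mathcal{E}_P$ such that $M$ hits $(P,i)$. If $i,j\in\mathcal{E}_P$, then $Q_i\wedge Q_j$ hits both $(P,i)$ and $(P,j)$. Hence the number of pairs $(i,j)\in\mathcal{E}_P\times\mathcal{E}_P$ with $Q_i\wedge Q_j=M$ is at most
\[
\min\{n_M,\ h(P,M)^2\}\leq\sqrt{n_M}\;h(P,M).
\]
By the Cauchy--Schwarz inequality and (\ref{eq:prob}),
\[
\frac{|\mathcal{E}|^2}{\ell}\leq\sum_{P}|\mathcal{E}_P|^2
\leq\sum_{M}\sqrt{n_M}\sum_P h(P,M)
\leq r\sqrt{\ell}\,\sum_M p_M\sum_P h(P,M).
\]
The last double sum is the expected number of intervals of $\mathcal{E}$ hit by one sample. This expectation is therefore at least $|\mathcal{E}|^2/c$, where $c=r\ell^{3/2}$.

Let $e_k$ be the expected number of intervals missed by the first $k$ samples. Apply the estimate to the set of these intervals and take expectations. By Jensen's inequality, $e_{k+1}\leq e_k-e_k^2/c$. We may assume that $e_s>0$. Then for $0\leq k<s$,
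\[
\frac1{e_{k+1}}-\frac1{e_k}=\frac{e_k-e_{k+1}}{e_ke_{k+1}}\geq\frac{e_k}{c\,e_{k+1}}\geq\frac1c .
\]
Summing over $k$ gives $e_s\leq c/s$.
\qed\end{proof}

We use the lemma with $r$ close to $\ell$ and $s$ close to $\ell^{3/4}$. In this range it is tight up to a constant factor. Take the lattice of subspaces of the three-dimensional projective space over a field with $p$ elements, and replace every point by a chain of $p$ elements. Let the sequence $Q_1,\dots,Q_r$ contain every plane $p$ times. Then $\ell$ and $r$ are $\Theta(p^4)$. There are $\Theta(p^7)$ intervals whose lower end is a copy of a point, and every element hits $\cO(p^4)$ of them. So for a small constant $\varepsilon>0$, any $\varepsilon p^3$ elements miss at least half of these intervals.

\section{Combinatorial bounds}\label{sec:bounds}
We first describe the semilattices to which the Main Lemma is applied. We then relate their intervals to potential maximal cliques, and finish with lower bounds.

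\subsection{Minimal separators}
For distinct nonadjacent vertices $x$ and $y$, let $L_{x,y}$ consist of the full components containing $x$ of all minimal $x,y$-separators. We order $L_{x,y}$ by inclusion. Note that $1\leq|L_{x,y}|\leq|\Delta_G|$. If $Y$ is a connected set with $y\in Y$ and $x\notin N[Y]$, we put
\[
q_x(Y)=\cmp{V\sm N[Y]}{x}.
\]
The next lemma is essentially known. The lattice structure goes back to Escalante \cite{Escalante72}, and the proof of $(iii)$ uses the generation step of \cite{BBC00}.

\begin{lemma}\label{le:lattice}
\begin{itemize}
\item[$(i)$] The elements of $L_{x,y}$ are exactly the sets $q_x(Y)$.
\item[$(ii)$] $L_{x,y}$ is a semilattice, with $P\wedge Q=\cmp{P\cap Q}{x}$.
\item[$(iii)$] Every element has at most $n$ lower covers and at most $n$ upper covers, and they can be found in time $n^{\cO(1)}$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $P=q_x(Y)$. Then $N(P)\subseteq N(Y)$, so $Y$ lies in a full component of $G-N(P)$ other than $P$. By Proposition~\ref{pr:full}, $P\in L_{x,y}$. Conversely, for $P\in L_{x,y}$, let $P^*$ be the full component of $G-N(P)$ containing $y$. Then $P=q_x(P^*)$, which proves $(i)$. Symmetrically $P^*=q_y(P)$, so $P\mapsto P^*$ is an order-reversing bijection between $L_{x,y}$ and $L_{y,x}$, and so is its inverse.

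For $(ii)$, the set $\cmp{P\cap Q}{x}$ equals $q_x(P^*\cup Q^*)$, so it belongs to $L_{x,y}$. It contains every connected subset of $P\cap Q$ that contains $x$.

For $(iii)$, let $P\subsetneq Q$. The sets $N(P)$ and $N(Q)$ are distinct minimal $x,y$-separators, so there is a vertex $u\in N(Q)\sm N(P)$. The set $Q^*\cup\{u\}$ is connected and anticomplete to $P$, and $u$ has a neighbor in $Q$. Thus
\[
P\subseteq q_x(Q^*\cup\{u\})\subsetneq Q .
\]
The lower covers of $Q$ are therefore the maximal sets among $q_x(Q^*\cup\{u\})$ for $u\in N(Q)\sm N(x)$. Upper covers correspond to lower covers in $L_{y,x}$.
\qed\end{proof}

\subsection{Potential maximal cliques}

\begin{definition}
A potential maximal clique $\Omega$ of $G$ is \emph{critical} if there is a vertex $a\notin\Omega$ such that $\Omega$ is not a potential maximal clique of $G-a$.
\end{definition}

The following lemma reduces our task to critical potential maximal cliques. It is a version of the vertex-by-vertex induction of Bouchitt\'e and Todinca \cite{BT02}.

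\begin{lemma}\label{le:step}
Let $G$ and $G'=G-a$ be connected and nonempty. Then $|\Delta_{G'}|\leq|\Delta_G|$, and every $\Omega\in\Pi_G$ satisfies one of the following:
\begin{enumerate}
\item $\Omega\sm\{a\}\in\Pi_{G'}$;
\item $\Omega=S\cup\{a\}$ for some $S\in\Delta_G$;
\item $\Omega$ is critical.
\end{enumerate}
At most $|\Pi_{G'}|$ members of $\Pi_G$ satisfy the first condition.
\end{lemma}
\begin{proof}
Let $S\in\Delta_{G'}$ have full components $C$ and $C'$. If $a$ has neighbors in both, then $S\cup\{a\}\in\Delta_G$. Otherwise $S\in\Delta_G$. This gives an injection of $\Delta_{G'}$ into $\Delta_G$.

If $a\notin\Omega$, then the first or the third condition holds by definition. Let $a\in\Omega$ and $\Omega'=\Omega\sm\{a\}$. The graphs $G-\Omega$ and $G'-\Omega'$ coincide, so $\Omega'$ satisfies the second condition of Proposition~\ref{pr:pmc} in $G'$. If $\Omega'\notin\Pi_{G'}$, then some component $C$ has $\Omega'\subseteq N(C)$. Since $C$ is not full in $G-\Omega$, we get $N(C)=\Omega'$, and $\Omega'\in\Delta_G$ by Proposition~\ref{pr:rep}$(ii)$.

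Finally, if $a\in\Omega\in\Pi_G$, then $G-(\Omega\sm\{a\})$ has a full component by Proposition~\ref{pr:rep}$(i)$. Hence $\Omega\sm\{a\}\notin\Pi_G$, and the map $\Omega\mapsto\Omega\sm\{a\}$ is injective on $\Pi_G$.
\qed\end{proof}

Fix distinct nonadjacent vertices $x$ and $y$. For every connected set $K$ containing $y$, fix an ordering of $K$ that starts with $y$ and has connected prefixes. Breadth-first search, with ties broken by a fixed numbering of $V$, gives such an ordering.

\begin{definition}
An \emph{$x,y$-sketch} is a pair $(K,Y)$ such that $K=\cmp{R\sm N[w']}{y}$ for some $R\in L_{y,x}$ and $w'\in V$, and $Y$ is a nonempty prefix of $K$.
\end{definition}

There are at most $n^2|\Delta_G|$ sketches for given $x$ and $y$. In a sketch, $Y$ is a connected subset of $R$ containing $y$, so $q_x(Y)$ is defined and belongs to $L_{x,y}$.

We recover potential maximal cliques by two formulas. For vertex sets $P,K,O,M$ and vertices $w,z,u$, let
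\begin{align*}
\Phi_y(P,K,w,z)&=\{z\}\cup N\big(\cmp{W}{z}\big),
\quad\text{where } W=(K\sm\{y\})\cup\big(P\sm N[K\cup\{w\}]\big),\\
\Psi_x(O,M,u)&=N(O)\cup\Big(O\cap N\big(\cmp{(M\cap O)\sm N[u]}{x}\big)\Big).
\end{align*}

\begin{lemma}\label{le:two}
Let $\Omega$ be a critical potential maximal clique of $G$. There are distinct nonadjacent vertices $x,y$, a block $O$ and a vertex $u$ such that either $\Omega=\Psi_x(O,V,u)$, or there are an $x,y$-sketch $(K,Y)$ and a set $P\in L_{x,y}$ with $P\subseteq q_x(Y)$ for which
\begin{itemize}
\item[$(i)$] $\Omega=\Phi_y(P,K,w,z)$ for some vertices $w$ and $z$, and
\item[$(ii)$] $\Omega=\Psi_x(O,M,u)$ for every set $M$ with $P\subseteq M\subseteq q_x(Y)$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $a\notin\Omega$ be a vertex with $\Omega\notin\Pi_{G-a}$. Let $A$ be the component of $G-\Omega$ containing $a$, and put $S=N(A)$ and $T=\Omega\sm S$. Let $O$ be the full component of $G-S$ containing $T$, given by Proposition~\ref{pr:rep}$(ii)$. It is a block, and
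\begin{equation}\label{eq:outside}
V\sm(\Omega\cup O)\ \text{ contains $A$ and is anticomplete to $O$.}
\end{equation}

For $v\in\Omega$, let $B_v$ consist of $v$ and all components of $G-(\Omega\cup\{a\})$ that contain a neighbor of $v$. Call distinct vertices $v,v'\in\Omega$ \emph{partners} if $v'\notin N(B_v)$. This holds exactly when $B_v$ and $B_{v'}$ are anticomplete, so the relation is symmetric. Deleting $a$ cannot create a full component. Hence it is the second condition of Proposition~\ref{pr:pmc} that fails in $G-a$, which means that partners exist. Two partners lie in the neighborhood of a common component of $G-\Omega$, and this component can only be $A$. So every vertex that has a partner belongs to $S$.

For $v\in S$, let $O_v=\{v\}\cup(B_v\cap O)$. This connected set consists of $v$ and the components of $G-\Omega$ adjacent both to $v$ and to $T$. By Proposition~\ref{pr:pmc}, every vertex of $T$ has a neighbor in $O_v$. A vertex of $O\sm T$ with a neighbor in $O_v$ lies in $O_v$ itself. Therefore
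\begin{equation}\label{eq:T}
O\cap N(O_v)=T .
\end{equation}

\smallskip\noindent\emph{Choice of $x$ and $y$.}
Order $A$ as $a_1=a,a_2,\dots$ so that all prefixes are connected. For $v\in S$, let $\tau(v)$ be the least $i$ such that $a_i$ is adjacent to $v$, and put $A_v=\{a_1,\dots,a_{\tau(v)-1}\}$. By this choice and (\ref{eq:outside}), the set $A_v$ is anticomplete to $O_v$. Moreover,
\begin{equation}\label{eq:conn}
(B_{v'}\sm O)\cup A_v\ \text{ is connected for all } v,v'\in S .
\end{equation}
Indeed, $B_{v'}\sm O$ is connected. If $A_v$ is nonempty, then it is connected and contains $a$. On a path from $v'$ to $a$ in $G[A\cup\{v'\}]$, all vertices except $a$ lie in $B_{v'}\sm O$, so the two sets are joined by an edge.

Among the vertices that have a partner, choose $x$ with the largest value of $\tau$. Among the partners of $x$, choose $y$ with the largest value of $\tau$. Put $w=a_{\tau(x)}$ and $w'=a_{\tau(y)}$. Then
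\begin{align}
&\text{every partner of $x$ has a neighbor in } A_y\cup\{w'\},\label{eq:px}\\
&\text{every partner of $y$ has a neighbor in } A_x\cup\{w\}.\label{eq:py}
\end{align}

\smallskip\noindent\emph{The sketch.}
The set $X=B_x\cup A_y$ is connected by (\ref{eq:conn}), contains $x$, and is anticomplete to $O_y$. By Lemma~\ref{le:lattice}, the set $R=q_y(X)$ belongs to $L_{y,x}$, and it contains $O_y$. Let $K=\cmp{R\sm N[w']}{y}$. We claim that
\begin{equation}\label{eq:K}
O_y\subseteq K\subseteq B_y .
\end{equation}
The first inclusion holds because $N[w']$ is disjoint from $O$. For the second, a vertex of $R\cap\Omega$ lies outside $N[B_x]$, so it is a partner of $x$. It has no neighbor in $A_y$, so by (\ref{eq:px}) it is adjacent to $w'$. Also $a\in A_y\cup\{w'\}$. Thus $R\sm N[w']$ is disjoint from $\Omega\cup\{a\}$, and (\ref{eq:K}) follows.

Let $c_1=y,c_2,\dots$ be the fixed ordering of $K$. By (\ref{eq:T}) and (\ref{eq:K}), every vertex of $T$ has a neighbor in $K$. Let $j\geq 1$ be least such that $T\subseteq N(\{c_1,\dots,c_j\})$. Put $u=c_j$ and $Y=\{c_1,\dots,c_{j-1}\}$, and choose $z\in T\sm N(Y)$.

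\smallskip\noindent\emph{The formula $\Psi$.}
We show that
\begin{equation}\label{eq:Psi}
\Omega=\Psi_x(O,M,u)\ \text{ for every set $M\supseteq O_x$ anticomplete to $Y$.}
\end{equation}
Let $Z=(M\cap O)\sm N[u]$. Every vertex of $T$ has a neighbor in $Y\cup\{u\}$, so $Z\subseteq O\sm T$. This gives $\cmp{Z}{x}\subseteq O_x$. On the other hand, $u\in B_y$, and $B_y$ is anticomplete to $O_x$. So $O_x\sm\{x\}\subseteq Z$, and $\cmp{Z}{x}=O_x$. By (\ref{eq:T}), $\Psi_x(O,M,u)=S\cup T=\Omega$.

If $j=1$, then $Y$ is empty, and (\ref{eq:Psi}) with $M=V$ gives the first alternative of the lemma. Assume from now on that $j\geq2$. Then $y\in Y$ and $(K,Y)$ is an $x,y$-sketch. Let
\[
Y'=Y\cup(B_y\sm O)\cup A_x .
\]
This set is connected by (\ref{eq:conn}). It is contained in $B_y\cup A_x$, so it is anticomplete to $O_x$. Put $P=q_x(Y')$. Then $P\in L_{x,y}$ and $O_x\subseteq P\subseteq q_x(Y)$. Since $q_x(Y)$ is anticomplete to $Y$, statement $(ii)$ follows from (\ref{eq:Psi}).

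\smallskip\noindent\emph{The formula $\Phi$.}
Let $W=(K\sm\{y\})\cup(P\sm N[K\cup\{w\}])$. We first check that $W\cap\Omega=\emptyset$. The set $K\sm\{y\}$ avoids $\Omega$ by (\ref{eq:K}). Let $v\in P\cap\Omega$, so that $v\neq y$ and $v$ has no neighbor in $Y'$. If $v$ is a partner of $y$, then it is adjacent to $w$ by (\ref{eq:py}). Otherwise $v$ has a neighbor in $B_y$, and this neighbor must lie in $B_y\cap O\subseteq K$. In both cases $v\in N[K\cup\{w\}]$.

Next we check that $W$ contains every component $D$ of $G-\Omega$ adjacent to $z$. Since $z\in T$, we have $D\subseteq O$. If $D$ is adjacent to $y$, then $D\subseteq O_y\sm\{y\}\subseteq W$. Otherwise $D$ is anticomplete to $B_y\cup A$, a set that contains both $Y'$ and $K\cup\{w\}$. The vertex $z$ has no neighbor in $Y$ by its choice. It has none in $Y'\sm Y$ by (\ref{eq:outside}), because $Y'\sm Y\subseteq V\sm(\Omega\cup O)$. Hence $O_x\cup\{z\}\cup D$ is anticomplete to $Y'$, and it is connected by (\ref{eq:T}). It follows that $D\subseteq P\sm N[K\cup\{w\}]\subseteq W$.

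The two checks show that $\cmp{W}{z}=\cmp{V\sm\Omega}{z}$. Proposition~\ref{pr:rep}$(i)$ now gives $(i)$.
\qed\end{proof}

We combine this lemma with the Main Lemma. Let $d\geq\max\{1,|\Delta_G|\}$ and $s=\lceil nd^{3/4}\rceil$. For every ordered pair $x,y$ of distinct nonadjacent vertices, let $(K_1,Y_1),\dots,(K_r,Y_r)$ be the $x,y$-sketches. Draw $s$ independent samples from $L_{x,y}$ with respect to the sequence $Q_i=q_x(Y_i)$. The \emph{candidates} for $x,y$ are
\begin{itemize}
\item the sets $\Phi_y(P,K_i,w,z)$, where $(P,i)$ is an interval hit by no sample and $w,z\in V$;
\item the sets $\Psi_x(O,M,u)$, where $O$ is a block, $M$ is a sample or $M=V$, and $u\in V$.
\end{itemize}

\begin{lemma}\label{le:cand}
For every outcome of the sampling, each critical potential maximal clique is a candidate. The expected number of candidates, over all pairs $x,y$ and counted with multiplicity, is at most $4n^5d^{7/4}$.
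\end{lemma}
\begin{proof}
Apply Lemma~\ref{le:two} to a critical potential maximal clique $\Omega$. In the first alternative, $\Omega$ is a candidate of the second kind. Otherwise the lemma provides an interval $(P,i)$. If no sample hits it, then $\Omega$ is a candidate by $(i)$. If some sample hits it, then $\Omega$ is a candidate by $(ii)$.

Fix $x$ and $y$. We have $|L_{x,y}|\leq d$ and $r\leq n^2d$. By the Main Lemma, the expected number of candidates of the first kind is at most
\[
n^2\cdot\frac{n^2d\cdot d^{3/2}}{s}\leq n^3d^{7/4}.
\]
The number of candidates of the second kind is at most $nd\cdot(s+1)\cdot n\leq 3n^3d^{7/4}$. There are fewer than $n^2$ pairs $x,y$.
\qed\end{proof}

\begin{theorem}\label{th:upper}
Every graph $G$ on $n$ vertices that is not complete satisfies
\[
|\Pi_G|\leq 5n^6|\Delta_G|^{7/4}.
\]
\end{theorem}
\begin{proof}
Let $d=|\Delta_G|$. The potential maximal cliques of $G$ are those of its components, and every minimal separator of a component is a minimal separator of $G$. So it is enough to prove the bound $5n^6d^{7/4}$ for a connected $n$-vertex graph with at most $d$ minimal separators.

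Order its vertices as $v_1,\dots,v_n$ so that every graph $G_i$ induced by $\{v_1,\dots,v_i\}$ is connected. By Lemma~\ref{le:step}, $|\Delta_{G_i}|\leq d$ for all $i$. By Lemma~\ref{le:cand}, $G_i$ has at most $4n^5d^{7/4}$ critical potential maximal cliques. Lemma~\ref{le:step} then gives
\[
|\Pi_{G_i}|\leq|\Pi_{G_{i-1}}|+d+4n^5d^{7/4}
\]
for $i\geq 2$. Since $|\Pi_{G_1}|=1$, the theorem follows.
\qed\end{proof}

\subsection{Lower bounds}
Both of our lower bounds use line graphs. The \emph{line graph} of a loopless multigraph $H$ has the edges of $H$ as its vertices, two of them being adjacent when they share an end. Call a partition $V_1,V_2,V_3$ of $V(H)$ \emph{good} if each part is connected and has at least two vertices, and every two parts are joined by an edge.

\begin{lemma}\label{le:line}
The edges between different parts of a good partition form a potential maximal clique of the line graph of $H$. This set determines the partition up to the order of its parts.
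\end{lemma}
\begin{proof}
After these edges are removed from the line graph, the components are the edge sets of $H[V_1]$, $H[V_2]$ and $H[V_3]$. They determine the parts. Every removed edge is adjacent to exactly two of the three components, so any two removed edges are adjacent to a common one. No component is full, because some edge joins the other two parts. Now apply Proposition~\ref{pr:pmc}.
\qed\end{proof}

The first statement below is the example of Korhonen \cite{Korhonen22}, included for comparison with Theorem~\ref{th:upper}.

\begin{theorem}\label{th:lower}
\begin{itemize}
\item[$(i)$] For $\theta<\log_2 3$, no bound $|\Pi_G|\leq n^{\cO(1)}|\Delta_G|^{\theta}$ holds for all graphs that are not complete.
\item[$(ii)$] There are $n$-vertex graphs with at least $(32/9)^{n/3}/n^{\cO(1)}=\Omega(1.526^n)$ potential maximal cliques.
\end{itemize}
\end{theorem}
\begin{proof}
For $(i)$, let $G$ be the line graph of the complete graph on $t$ vertices. Let $S\in\Delta_G$ have full components $C$ and $C'$, and let $Z$ be the set of ends of the edges in $C$. Every edge in $S$ has one end in $Z$ and one end on an edge of $C'$, and the latter end is outside $Z$. Conversely, an edge with exactly one end in $Z$ belongs to $N(C)=S$. So $Z$ determines $S$, and $|\Delta_G|\leq 2^t$. There are $3^t-\cO(t2^t)$ ordered good partitions, and $n<t^2$. The claim follows from Lemma~\ref{le:line}.

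For $(ii)$, let $k\geq2$ be even and put $b=(k+2)/2$. Take $3k$ vertices, each with three labeled half-edges. Each of the $(9k-1)!!$ pairings of the half-edges defines a cubic multigraph with $9k/2$ edges. We count the ways to choose a pairing together with an ordered partition into three parts of size $k$, such that each part induces a tree and every two parts are joined by $b$ edges. Such a multigraph has no loops, and the partition is good.

By Cayley's formula with prescribed degrees $d_1,\dots,d_k\in\{1,2,3\}$, where $\sum_i d_i=2k-2$, the number of ways to form a tree on one part is
\[
\sum\frac{(k-2)!}{\prod_i(d_i-1)!}\prod_i\frac{3!}{(3-d_i)!}
=3^k(k-2)!\binom{2k}{k-2}=\frac{3^k(2k)!}{(2b)!}.
\]
Each part has $2b$ unused half-edges. They can be divided between the other two parts and paired in $\binom{2b}{b}^3(b!)^3$ ways in total. So the average number of these partitions per pairing is
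\[
\frac{(3k)!}{(k!)^3}\left(\frac{3^k(2k)!}{b!}\right)^{3}\frac{1}{(9k-1)!!}
\;\geq\;\left(\frac{2^{15/2}}{27}\right)^{k}k^{-\cO(1)},
\]
by Stirling's formula. Some pairing attains at least the average. By Lemma~\ref{le:line}, its line graph has $n=9k/2$ vertices and at least $(32/9)^{n/3}/n^{\cO(1)}$ potential maximal cliques. For other values of $n$, add at most eight isolated vertices.
\qed\end{proof}

\section{Listing potential maximal cliques}\label{sec:list}
To turn the proof of Theorem~\ref{th:upper} into an algorithm, we must find the intervals missed by the samples without inspecting all intervals. We use a pruned search, as in landmark labeling \cite{AIY13}.

\begin{lemma}\label{le:search}
Let $\mathcal{M}\subseteq L_{x,y}$ be stored in a search tree, and let $Q\in L_{x,y}$. Let $U$ be the set of all $P\in L_{x,y}$ such that $P\subseteq Q$ and no $M\in\mathcal{M}$ satisfies $P\subseteq M\subseteq Q$. Then $U$ can be listed in time $n^{\cO(1)}(|U|+1)$.
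\end{lemma}
\begin{proof}
Let $P\subseteq Q$. Every element $M$ with $P\subsetneq M\subseteq Q$ contains an upper cover of $P$. Hence $P\in U$ if and only if $P\notin\mathcal{M}$ and every upper cover of $P$ contained in $Q$ belongs to $U$. In particular, every element of $U\sm\{Q\}$ is a lower cover of an element of $U$.

We keep a priority queue, initially containing $Q$, and always extract a set $P$ of largest cardinality. We accept $P$ if $P\notin\mathcal{M}$ and all its upper covers contained in $Q$ have been accepted. In that case we insert those lower covers of $P$ that have not been inserted before. By downward induction on cardinality, the accepted sets are exactly the elements of $U$. By Lemma~\ref{le:lattice}$(iii)$, at most $1+n|U|$ sets enter the queue, and each is processed in time $n^{\cO(1)}$.
\qed\end{proof}

\begin{theorem}\label{th:list}
There is a randomized algorithm that, given an $n$-vertex graph $G$ that is not complete, always outputs $\Pi_G$ and runs in expected time $n^{\cO(1)}|\Delta_G|^{7/4}$.
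\end{theorem}
\begin{proof}
Compute $d=|\Delta_G|$ by Proposition~\ref{pr:listsep}. We treat each component separately, define $G_1,G_2,\dots$ as in the proof of Theorem~\ref{th:upper}, and obtain $\Pi_{G_i}$ from $\Pi_{G_{i-1}}$.

First list the minimal separators and blocks of $G_i$. For every pair $x,y$, list $L_{x,y}$, the sketches $(K,Y)$ and the sets $q_x(Y)$. All this takes time $n^{\cO(1)}d$. By Lemma~\ref{le:lattice}$(ii)$, a sample can then be drawn in time $n^{\cO(1)}$. After drawing the samples, apply Lemma~\ref{le:search} with $Q=q_x(Y)$ once for each sketch. This lists the intervals hit by no sample, in time $n^{\cO(1)}$ per sketch and per listed interval. The formulas $\Phi$ and $\Psi$ can be evaluated in polynomial time. So by Lemma~\ref{le:cand}, all candidates are generated in expected time $n^{\cO(1)}d^{7/4}$.

Add to the candidates the sets $\Omega'$ and $\Omega'\cup\{v_i\}$ for $\Omega'\in\Pi_{G_{i-1}}$, and the sets $S\cup\{v_i\}$ for $S\in\Delta_{G_i}$. By the proof of Theorem~\ref{th:upper}, there are $n^{\cO(1)}d^{7/4}$ such sets. By Lemmas~\ref{le:step} and~\ref{le:cand}, the resulting list contains $\Pi_{G_i}$ whatever samples were drawn. Keep the sets that pass the test of Proposition~\ref{pr:pmc}, and remove duplicates.
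\qed\end{proof}

\section{Exact algorithms for treewidth and related problems}\label{sec:tw}
The dynamic programming of Bouchitt\'e and Todinca is linear in the number of potential maximal cliques, up to a polynomial factor. The quadratic dependence on $|\Delta_G|$ came entirely from counting and listing them, so the improvement carries over.

\begin{theorem}\label{th:tw}
Let $G$ be an $n$-vertex graph that is not complete. Each of the following can be computed without error in expected time $n^{\cO(1)}|\Delta_G|^{7/4}$:
\begin{itemize}
\item[$(i)$] the treewidth of $G$, with an optimal triangulation;
\item[$(ii)$] the minimum fill-in of $G$, with an optimal triangulation;
\item[$(iii)$] for fixed $t$ and a fixed sentence $\varphi$ of counting monadic second-order logic, a largest induced subgraph of $G$ that has treewidth at most $t$ and satisfies $\varphi$, if there is one.
\end{itemize}
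In $(iii)$, the degree of the polynomial factor depends on $t$.
\end{theorem}
\begin{proof}
List $\Delta_G$ by Proposition~\ref{pr:listsep} and $\Pi_G$ by Theorem~\ref{th:list}. By Theorem~\ref{th:upper}, the two lists have $\cO(n^6|\Delta_G|^{7/4})$ members in total. Proposition~\ref{pr:dp} gives $(i)$ and $(ii)$, and Proposition~\ref{pr:cmso} gives $(iii)$.
\qed\end{proof}

With $\varphi$ always true, the cases $t=0$ and $t=1$ of $(iii)$ are maximum independent set and maximum induced forest. The vertices outside a maximum induced forest form a minimum feedback vertex set.

\end{document}
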